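\documentclass[reqno]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ep}{\epsilon}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Td}{\mathbb{T}^d}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Incompressible limit of MHD equations on the torus]
{A short proof of the incompressible limit of the compressible
magnetohydrodynamic equations on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorems of Jiang, Ju and Li on
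the convergence of periodic weak solutions of the compressible
magnetohydrodynamic equations to a strong solution of the incompressible
equations. A single modulated energy inequality, containing no acoustic
corrector, serves for both well-prepared and general initial data. For general
data we subtract from it a weighted energy balance of finitely many acoustic
modes, so that no limit system for the oscillations has to be solved. The
argument needs no bound on the size of the oscillations and no condition on
the mean of the magnetic field.
\end{abstract}

\maketitle

\section{Introduction}

The motion of a viscous, electrically conducting gas is governed by the
compressible magnetohydrodynamic (MHD) equations. For an isentropic flow with
Mach number $\ep$, their scaled form is
\begin{align}
&\partial_t\rho^\ep+\dv(\rho^\ep\uu^\ep)=0,\label{c1}\\
&\partial_t(\rho^\ep\uu^\ep)+\dv(\rho^\ep\uu^\ep\otimes\uu^\ep)
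 +\frac{\nabla(\rho^\ep)^\gamma}{\gamma\ep^2}
 =(\HH^\ep\cdot\nabla)\HH^\ep-\frac12\nabla|\HH^\ep|^2\nonumber\\
&\hspace{55mm}+\mu^\ep\Delta\uu^\ep+(\mu^\ep+\lambda^\ep)\nabla\dv\uu^\ep,
 \label{c2}\\
&\partial_t\HH^\ep+\dv(\HH^\ep\otimes\uu^\ep-\uu^\ep\otimes\HH^\ep)
 =\nu^\ep\Delta\HH^\ep,\qquad\dv\HH^\ep=0.\label{c3}
\end{align}
The density $\rho^\ep$, velocity $\uu^\ep$ and magnetic field $\HH^\ep$ are
defined on a torus $\Td$, $d=2$ or $3$. The coefficients satisfy $\gamma>1$,
$\mu^\ep>0$, $2\mu^\ep+d\lambda^\ep>0$ and $\nu^\ep>0$. Any other constant in
front of the pressure can be absorbed into $\ep$.

Suppose that $\mu^\ep\to\mu\ge0$ and $\nu^\ep\to\nu\ge0$ as $\ep\to0$.
Formally the density becomes constant, and one is led to the incompressible
MHD equations
\begin{align}
&\partial_t\uu+(\uu\cdot\nabla)\uu-(\HH\cdot\nabla)\HH+\nabla p=\mu\Delta\uu,
 &&\dv\uu=0,\label{i1}\\
&\partial_t\HH+(\uu\cdot\nabla)\HH-(\HH\cdot\nabla)\uu=\nu\Delta\HH,
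 &&\dv\HH=0,\label{i2}
\end{align}
where $p$ includes the magnetic pressure.

Hu and Wang constructed global weak solutions of \eqref{c1}--\eqref{c3} in
\cite{HW1}. In \cite{HW2} they showed that, for $\mu,\nu>0$, a subsequence
converges to a weak solution of \eqref{i1}--\eqref{i2}. Convergence to a strong
solution was proved by Jiang, Ju and Li, in the whole space \cite{JJL0} and on
the torus \cite{JJL}. The hard case is the torus with general data, because
the acoustic waves neither disperse nor stop interacting.

In that case \cite{JJL} follows Masmoudi's work \cite{M} on the Navier--Stokes
equations. One solves a nonlinear averaged system for the waves globally in
time, inserts its solution into the modulated energy as a corrector, and
cancels the resulting cross terms by means of identities for the averaged
operators. The global solvability and the identities are quoted in \cite{JJL}
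from \cite{M}. The terms coupling the waves to $\HH^\ep$ are absorbed by the
magnetic diffusion, which restricts the size of the waves and the mean of the
magnetic field. The theory of strong solutions on the torus also proceeds by
solving the averaged system; see Danchin \cite{D} and, for a recent two-fluid
example, Li and Li \cite{LL}.

In this paper we do without the corrector. We modulate the energy by
$(\uu,\HH)$ only, exactly as for well-prepared data. Let $F(t)$ be the part of
the limiting modulated energy that is not carried by the acoustic modes. We
multiply the modulated energy inequality by a number $L>0$ and subtract the
energy balance of the mode $k$ with weight $(L-|k|^{2r})_+$, where $r>d/2$.
This gives
\begin{equation}\label{key}
F(t)\le K\Big(\frac1L+L\int_0^tF^2\Big)\qquad\text{for every }L>0,
\end{equation}
with $K$ independent of $L$. Minimizing over $L$ and applying Gronwall's
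inequality, we get $F=0$. Thus we need no existence, uniqueness or regularity
theory for the averaged system, and there are no cross terms with a corrector
to cancel. Besides elementary inequalities, the tools are the
Arzel\`a--Ascoli theorem and the Riemann--Lebesgue lemma.

Several ingredients are known, although we prove them here. The modulated
energy method is that of Brenier \cite{B} and \cite{M,JJL}. The filtering of
fast phases is due to Schochet \cite{S} and Grenier \cite{G}. Lions and
Masmoudi \cite{LM} applied it to weak solutions and showed that the waves act
on the mean flow only through a gradient. That resonant acoustic triads are
collinear, and hence obey one-dimensional estimates, underlies the regularity
results of \cite{M,D}. Controlling a defect in the momentum flux by a defect in
the energy is the usual mechanism of weak--strong uniqueness for
measure-valued solutions \cite{BDS}, and capped Sobolev weights are familiar
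from the $I$-method \cite{CKSTT}. What we have not found in the literature is
the subtraction leading to \eqref{key} and its use in place of a corrector.

\smallskip
We use the following notation. The measure of $\Td$ is normalized to $1$, and
$\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the norm and scalar product of
$L^2(\Td)$. We write $L^a_TX$ for $L^a(0,T;X)$, and set
$Q=\nabla\Delta^{-1}\dv$ and $P=I-Q$. For $k$ in the lattice of wave vectors of
$\Td$, the Fourier coefficient of $f$ is $[f]_k=\int fe^{-ik\cdot x}dx$. All
sums run over nonzero wave vectors. Constants $C$ may depend on $T$, on
$(\uu,\HH)$ and on bounds for the data and coefficients, but never on $\ep$,
$k$ or $L$.

Section 2 contains the statements. Well-prepared data are treated in
Section 3 and general data in Section 4.

\section{Main results}

Put $\theta^\ep=2\mu^\ep+\lambda^\ep$, and note that $\theta^\ep>\mu^\ep$. Let
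\begin{gather*}
\mm^\ep=\rho^\ep\uu^\ep,\qquad \vv^\ep=\sqrt{\rho^\ep}\,\uu^\ep,\qquad
\varphi^\ep=\frac{\rho^\ep-1}{\ep},\\
\Pi^\ep=\frac{\sgn(\rho^\ep-1)}{\ep}\sqrt{2h(\rho^\ep)},\qquad
h(\rho)=\frac{\rho^\gamma-1-\gamma(\rho-1)}{\gamma(\gamma-1)}.
\end{gather*}
The total energy is then $\frac12\|Y^\ep\|^2$, where
$Y^\ep=(\Pi^\ep,\vv^\ep,\HH^\ep)$. A subscript $0$ denotes initial values. We
begin by recalling the class of weak solutions.

\begin{prop}[\cite{HW1}; see also {\cite[Section 2.1]{HW2}}]\label{weak}
Let $\gamma>d/2$, $\rho_0^\ep\ge0$, $Y_0^\ep\in L^2$ and $\dv\HH_0^\ep=0$. Then
\eqref{c1}--\eqref{c3} has a global distributional solution with these data
such that, for every $T$, we have $\uu^\ep,\HH^\ep\in L^2_TH^1$, the map
$t\mapsto(\rho^\ep,\mm^\ep,\HH^\ep)$ is weakly continuous in $L^1$, and for
a.e.\ $t$
\begin{equation}\label{en}
\frac12\|Y^\ep(t)\|^2+\int_0^t\big(\mu^\ep\|\nabla P\uu^\ep\|^2
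+\theta^\ep\|\dv\uu^\ep\|^2+\nu^\ep\|\nabla\HH^\ep\|^2\big)
\le\frac12\|Y_0^\ep\|^2 .
\end{equation}
\end{prop}

The dissipation has been rewritten using
$\|\nabla\uu^\ep\|^2=\|\nabla P\uu^\ep\|^2+\|\dv\uu^\ep\|^2$. The energy is a
convex, lower semicontinuous functional of $(\rho^\ep,\mm^\ep,\HH^\ep)$. Hence
\eqref{en} holds for every $t$, with $\vv^\ep=\mm^\ep/\sqrt{\rho^\ep}$ (zero on
the vacuum).

Throughout the paper we make the following assumptions.
\begin{itemize}
\item[(A1)] $(\rho^\ep,\uu^\ep,\HH^\ep)$ is any family of solutions with the
properties in Proposition~\ref{weak}, and $\|Y_0^\ep\|\le C$.
\item[(A2)] $\mu^\ep\to\mu\ge0$, $\nu^\ep\to\nu\ge0$ and
$\ep/\sqrt{\mu^\ep\nu^\ep}\to0$. Consequently
\[
\eta_\ep:=\frac{\ep}{\sqrt{\mu^\ep\nu^\ep}}+\frac{(\mu^\ep-\mu)^2}{\mu^\ep}
+\frac{(\nu^\ep-\nu)^2}{\nu^\ep}\longrightarrow0 .
\]
\item[(A3)] $(\uu,\HH)\in L^\infty_TH^s$, $s>2+d/2$, solves
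\eqref{i1}--\eqref{i2} with data $(\uu_0,\HH_0)$.
\end{itemize}
Thus $T$ is any time smaller than the lifespan of the strong solution (see
\cite{DL,ST} for the local theory). We write $U=(0,\uu,\HH)$.

\begin{thm}\label{A}
Assume {\rm(A1)--(A3)}. For all small $\ep$, all $t\in[0,T]$ and all
$\delta\in(0,1)$,
\begin{equation}\label{dens}
\int_{\Td}\Big(|\rho^\ep-1|^21_{\{|\rho^\ep-1|\le\delta\}}
+|\rho^\ep-1|^\gamma1_{\{|\rho^\ep-1|>\delta\}}\Big)dx\le C_\delta\,\ep^2,
\end{equation}
and
\begin{multline}\label{rate}
\|(Y^\ep-U)(t)\|^2+\int_0^t\big(\mu^\ep\|\nabla(\uu^\ep-\uu)\|^2
+\nu^\ep\|\nabla(\HH^\ep-\HH)\|^2\big)\\
\le C\big(\|\Pi_0^\ep\|^2+\|\vv_0^\ep-\uu_0\|^2+\|\HH_0^\ep-\HH_0\|^2
+\eta_\ep\big).
\end{multline}
\end{thm}

The principal result concerns general initial data.

\begin{thm}\label{B}
Assume {\rm(A1)--(A3)} and $\theta^\ep\to\theta\in(0,\infty)$. Suppose that
\[
(\Pi_0^\ep,\vv_0^\ep,\HH_0^\ep)\to(\varphi_0,\tilde\uu_0,\HH_0)
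\quad\text{in }L^2,
\]
where $P\tilde\uu_0=\uu_0$ and $\varphi_0,Q\tilde\uu_0\in H^r$ for some
$r>d/2$. Then, as $\ep\to0$,
\begin{enumerate}
\item $\rho^\ep\to1$ uniformly on $[0,T]$, in the sense of \eqref{dens};
\item $P(\sqrt{\rho^\ep}\uu^\ep)\to\uu$ and $\HH^\ep\to\HH$ strongly in
$L^\infty_TL^2$;
\item $\sqrt{\mu^\ep}\,\nabla(P\uu^\ep-\uu)\to0$ and
$\sqrt{\nu^\ep}\,\nabla(\HH^\ep-\HH)\to0$ strongly in $L^2_TL^2$;
\item $\sqrt{\rho^\ep}\uu^\ep\to\uu$ weakly-$*$ in $L^\infty_TL^2$, and hence
weakly in $H^{-1}(0,T;L^2)$.
\end{enumerate}
\end{thm}

\begin{rem}
With $r=s-1$, Theorem \ref{B} contains Theorem 2.5 of \cite{JJL}, where
$\mu,\nu>0$. It also contains Theorem 2.6 of \cite{JJL}, where $\nu>0$ and
$\mu^\ep=\ep^\alpha$ with $0<\alpha<1$. The hypotheses
$\|\varphi_0\|_{H^2}+\|Q\tilde\uu_0\|_{H^2}\le c_0\nu$ and $\int\HH_0\,dx=0$ of
those theorems are not needed, and $\alpha$ may range over $(0,2)$.

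The definition of $\Pi^\ep$ printed in \cite{JJL} omits the sign. The
hypothesis on $\Pi^\ep_0$ is, however, understood there to entail
$\varphi_0^\ep\to\varphi_0$ (see \cite[Remark 2.3]{JJL}), and the proof uses
this. We read it in the same way. It then implies ours: by \eqref{b1} below,
$\Pi_0^\ep\to\varphi_0$ weakly in $L^2$, and the norms converge.
\end{rem}

\begin{rem}\label{wp}
Let the data be well prepared, in the sense that
\[
\|\Pi_0^\ep\|^2+\|\vv_0^\ep-\uu_0\|^2+\|\HH_0^\ep-\HH_0\|^2\le C\ep .
\]
If $\mu^\ep=\ep^\alpha$ and $\nu^\ep=\ep^\beta$ with $\alpha,\beta>0$ and
$\alpha+\beta<2$, the right side of \eqref{rate} is $O(\ep^\sigma)$ with
$\sigma=\min\{\alpha,\beta,1-(\alpha+\beta)/2\}$. If $\mu,\nu>0$, it is
$O(\ep+|\mu^\ep-\mu|^2+|\nu^\ep-\nu|^2)$. This yields all the conclusions of
Theorems 2.3 and 2.4 of \cite{JJL}. As printed, those two theorems only require
$\|\Pi_0^\ep\|$ to be bounded, although $\|\Pi_0^\ep\|^2$ remains in the final
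estimates of their proofs. They are false without smallness of this term; see
Remark \ref{ex}.
\end{rem}

\section{Proof of Theorem \ref{A}}

\emph{Step 1: Consequences of the energy inequality.}

Near $\rho=1$ we have $h(\rho)=\frac12(\rho-1)^2+O(|\rho-1|^3)$, and away from
$\rho=1$ the function $h$ is comparable to $1+\rho^\gamma$. Since
$\int h(\rho^\ep)\le C\ep^2$ by \eqref{en}, this proves \eqref{dens}. It also
shows that
\[
(\sqrt\rho-1)^2+\big|\rho-1-\sgn(\rho-1)\sqrt{2h(\rho)}\big|\le Ch(\rho).
\]
As $\mm^\ep-\vv^\ep=(\sqrt{\rho^\ep}-1)\vv^\ep$, we obtain for all $t$
\begin{equation}\label{b1}
\|\sqrt{\rho^\ep}-1\|+\|\varphi^\ep-\Pi^\ep\|_{L^1}
+\|\mm^\ep-\vv^\ep\|_{L^1}\le C\ep .
\end{equation}

Next, $\uu^\ep-\vv^\ep=(1-\sqrt{\rho^\ep})\uu^\ep$, so
$|\int\uu^\ep|\le C+C\ep\|\uu^\ep\|$. For small $\ep$, Poincar\'e's inequality
and \eqref{en} therefore give $\|\uu^\ep\|_{L^2_TH^1}\le C/\sqrt{\mu^\ep}$.
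Also $\|\HH^\ep\|_{L^2_TH^1}\le C/\sqrt{\nu^\ep}$. By H\"older's inequality and
the embedding $H^1\subset L^4$,
\begin{equation}\label{b2}
\ep+\|\uu^\ep-\vv^\ep\|_{L^2_TL^1}
+\big\||\uu^\ep-\vv^\ep|\,|\HH^\ep|\big\|_{L^1_TL^1}
\le\frac{C\ep}{\sqrt{\mu^\ep\nu^\ep}}\le C\eta_\ep .
\end{equation}

Finally, since $\rho^\gamma/\gamma=1/\gamma+(\rho-1)+(\gamma-1)h(\rho)$,
equations \eqref{c1}--\eqref{c2} can be written as
\begin{equation}\label{ac}
\begin{aligned}
&\partial_t\varphi^\ep+\ep^{-1}\dv\mm^\ep=0,\\
&\partial_t\mm^\ep+\ep^{-1}\nabla\varphi^\ep+\dv\mathcal T(Y^\ep)
=\mu^\ep\Delta P\uu^\ep+\theta^\ep\nabla\dv\uu^\ep ,
\end{aligned}
\end{equation}
with the quadratic flux
\[
\mathcal T(\Pi,\vv,\mathbf B)=\vv\otimes\vv-\mathbf B\otimes\mathbf B
+\tfrac12\big((\gamma-1)\Pi^2+|\mathbf B|^2\big)I .
\]

\medskip
\emph{Step 2: The modulated energy inequality.}

Write $\ww=\vv^\ep-\uu$ and $\ZZ=\HH^\ep-\HH$, so that
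$Y^\ep-U=(\Pi^\ep,\ww,\ZZ)$. With
$b(\mathbf f_1,\mathbf f_2,\mathbf f_3)
=\langle(\mathbf f_1\cdot\nabla)\mathbf f_2,\mathbf f_3\rangle$, define
\begin{gather*}
\mathcal B(\Pi,\ww,\ZZ)=b(\ww,\uu,\ww)-b(\ZZ,\uu,\ZZ)
+b(\ww,\HH,\ZZ)-b(\ZZ,\HH,\ww),\\
E^\ep(t)=\frac12\|(Y^\ep-U)(t)\|^2
+\frac12\int_0^t\big(\mu^\ep\|\nabla(P\uu^\ep-\uu)\|^2
+\nu^\ep\|\nabla\ZZ\|^2\big).
\end{gather*}
We claim that, for all $t\in[0,T]$,
\begin{equation}\label{mod}
E^\ep(t)+\theta^\ep\int_0^t\|\dv\uu^\ep\|^2
\le E^\ep(0)-\int_0^t\mathcal B(Y^\ep-U)+C\eta_\ep .
\end{equation}

Take $p=(-\Delta)^{-1}\dv\dv(\uu\otimes\uu-\HH\otimes\HH)$. Since $H^{s-2}$ is
an algebra contained in $L^\infty$, (A3) and \eqref{i1}--\eqref{i2} show that
$\uu,\HH,p$ are Lipschitz in $(x,t)$ and that $\Delta\uu,\Delta\HH$ are
bounded. Testing the momentum equation with $\uu$ and \eqref{c3} with $\HH$, we
find
\begin{align*}
\tfrac{d}{dt}\langle\mm^\ep,\uu\rangle
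&=\langle\mm^\ep,\partial_t\uu\rangle+b(\vv^\ep,\uu,\vv^\ep)
-b(\HH^\ep,\uu,\HH^\ep)-\mu^\ep\langle\nabla P\uu^\ep,\nabla\uu\rangle,\\
\tfrac{d}{dt}\langle\HH^\ep,\HH\rangle
&=\langle\HH^\ep,\partial_t\HH\rangle+b(\uu^\ep,\HH,\HH^\ep)
-b(\HH^\ep,\HH,\uu^\ep)-\nu^\ep\langle\nabla\HH^\ep,\nabla\HH\rangle .
\end{align*}
Insert \eqref{i1}--\eqref{i2} on the right. Replace $\mm^\ep$ by $\uu^\ep$ in
the term $\mu\langle\mm^\ep,\Delta\uu\rangle$, and replace $\mm^\ep$ and
$\uu^\ep$ by $\vv^\ep$ in all nonviscous terms. By \eqref{b1}--\eqref{b2} the
error is $O(\eta_\ep)$ in $L^1(0,T)$. Up to this error, the two right sides
add up to
\begin{align*}
&b(\ww,\uu,\vv^\ep)-b(\ZZ,\uu,\HH^\ep)+b(\ww,\HH,\HH^\ep)-b(\ZZ,\HH,\vv^\ep)
-\langle\vv^\ep,\nabla p\rangle\\
&\qquad-(\mu^\ep+\mu)\langle\nabla P\uu^\ep,\nabla\uu\rangle
-(\nu^\ep+\nu)\langle\nabla\HH^\ep,\nabla\HH\rangle .
\end{align*}
Substitute $\vv^\ep=\ww+\uu$ and $\HH^\ep=\ZZ+\HH$ in the last argument of $b$.
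Since $\dv\uu=0$ and
$b(\ZZ,\uu,\HH)+b(\ZZ,\HH,\uu)=\langle\ZZ,\nabla(\uu\cdot\HH)\rangle=0$, the
first line equals
\[
\mathcal B(Y^\ep-U)+\langle\vv^\ep,\nabla\psi\rangle,\qquad
\psi=\tfrac12(|\uu|^2+|\HH|^2)-p .
\]
The last term is negligible, because \eqref{b1} and the continuity equation
give
\[
\int_0^t\langle\vv^\ep,\nabla\psi\rangle
=\ep\langle\varphi^\ep,\psi\rangle\Big|_0^t
-\ep\int_0^t\langle\varphi^\ep,\partial_t\psi\rangle+O(\ep)=O(\ep).
\]
Also
$\langle\mm^\ep,\uu\rangle+\langle\HH^\ep,\HH\rangle
=\langle Y^\ep,U\rangle+O(\ep)$. We have thus shown that
\begin{multline*}
\langle Y^\ep,U\rangle\Big|_0^t=\int_0^t\Big(\mathcal B(Y^\ep-U)
-(\mu^\ep+\mu)\langle\nabla P\uu^\ep,\nabla\uu\rangle\\
-(\nu^\ep+\nu)\langle\nabla\HH^\ep,\nabla\HH\rangle\Big)+O(\eta_\ep).
\end{multline*}
Subtract this from the sum of \eqref{en} and the energy identity
\[
\frac12\|U(t)\|^2+\int_0^t\big(\mu\|\nabla\uu\|^2+\nu\|\nabla\HH\|^2\big)
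=\frac12\|U(0)\|^2 .
\]
The terms containing $\mu^\ep$ or $\mu$ combine into
\begin{multline*}
\mu^\ep\|\nabla(P\uu^\ep-\uu)\|^2
+(\mu^\ep-\mu)\langle\nabla\uu,\nabla(P\uu^\ep-\uu)\rangle\\
\ge\frac{\mu^\ep}2\|\nabla(P\uu^\ep-\uu)\|^2
-\frac{(\mu^\ep-\mu)^2}{2\mu^\ep}\|\nabla\uu\|^2 ,
\end{multline*}
and those containing $\nu^\ep$ or $\nu$ combine in the same way. This proves
\eqref{mod}.

Since $|\mathcal B(Y^\ep-U)|\le CE^\ep$ and $\theta^\ep>\mu^\ep$, Gronwall's
inequality turns \eqref{mod} into \eqref{rate}. \qed

\section{Proof of Theorem \ref{B}}

Assertion (1) is already proved. For the others it suffices to show that every
sequence $\ep\to0$ has a subsequence along which they hold.

\medskip
\emph{Step 1: The acoustic modes and the energy defect.}

For $k\ne0$ let $n_k=k/|k|$ and $\xi_k=(1,n_k,0)\in\mathbb R^{1+2d}$. Every
real field $(\Pi,\vv,\mathbf B)\in L^2$ has the orthogonal decomposition
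\begin{equation}\label{orth}
(\Pi,\vv,\mathbf B)=\Big(\int\Pi\,dx,\,P\vv,\,\mathbf B\Big)
+2\re\sum_kz_k\xi_ke^{ik\cdot x},\qquad
z_k=\tfrac12\big([\Pi]_k+n_k\cdot[\vv]_k\big).
\end{equation}
Indeed $[\Pi]_k=z_k+\bar z_{-k}$ and $n_k\cdot[\vv]_k=z_k-\bar z_{-k}$. The
second summand has squared norm $4\sum|z_k|^2$. We accordingly introduce the
filtered amplitudes
\[
c_k^\ep(t)=\tfrac12e^{i|k|t/\ep}\big([\varphi^\ep]_k+n_k\cdot[\mm^\ep]_k\big).
\]
By \eqref{ac} they satisfy
\begin{equation}\label{ode}
\frac{dc_k^\ep}{dt}=-\frac12e^{i|k|t/\ep}
\Big(i|k|\,n_k\cdot[\mathcal T(Y^\ep)]_kn_k
+\theta^\ep|k|^2\,n_k\cdot[\uu^\ep]_k\Big).
\end{equation}

Fix $k$. By \eqref{ode}, \eqref{ac}, \eqref{c3} and \eqref{b2}, the time
derivative of each of $c_k^\ep$, $[P\mm^\ep]_k$, $[\HH^\ep]_k$ is the sum of a
uniformly bounded function and a function tending to $0$ in $L^1(0,T)$. The
means of $\varphi^\ep$, $\mm^\ep$ and $\HH^\ep$ are constant in time. By the
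Arzel\`a--Ascoli theorem and a diagonal argument, all these quantities converge
uniformly on $[0,T]$ along a subsequence. Let $c_k=\lim c_k^\ep$. By
\eqref{b1}, \eqref{orth} and Fatou's lemma,
\begin{equation}\label{dec}
Y^\ep=S+A^\ep+R^\ep,\qquad
A^\ep=2\re\sum_kc_k(t)\,\xi_k\,e^{i(k\cdot x-|k|t/\ep)},
\end{equation}
with all three terms bounded in $L^\infty_TL^2$. Here
$S=(\varphi_*,\vv_*,\HH_*)$ is independent of $\ep$, with
$\varphi_*=\int\varphi_0\,dx$ and $\dv\vv_*=0$, and every Fourier coefficient
of $R^\ep$ tends to $0$ uniformly in $t$. In particular, using \eqref{b2},
\begin{equation}\label{osc}
n_k\cdot[\uu^\ep]_k=n_k\cdot[\vv^\ep]_k+o(1)
=c_ke^{-i|k|t/\ep}-\bar c_{-k}e^{i|k|t/\ep}+o(1)\quad\text{in }L^2(0,T).
\end{equation}
The hypotheses on the data give
\begin{equation}\label{data}
E^\ep(0)\to\tfrac12\varphi_*^2+2\sum_k|c_k(0)|^2,\qquad
\sum_k|k|^{2r}|c_k(0)|^2<\infty .
\end{equation}

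We define the \emph{energy defect}, a bounded Borel function on $[0,T]$, by
\[
F(t)=\limsup_{\ep\to0,\ t'\to t}E^\ep(t')-\tfrac12\varphi_*^2
-2\sum_k|c_k(t)|^2 .
\]
As $\ep\to0$ and $t'\to t$, the part
$\frac12(\|\Pi^\ep\|^2+\|Q\vv^\ep\|^2)(t')$ of $E^\ep(t')$ has lower limit at
least $\frac12\varphi_*^2+2\sum|c_k(t)|^2$, by \eqref{orth} and Fatou's lemma.
So $F(t)$ dominates the upper limit of the remaining part,
\[
\frac12\big(\|P\vv^\ep-\uu\|^2+\|\ZZ\|^2\big)(t')
+\frac12\int_0^{t'}\big(\mu^\ep\|\nabla(P\uu^\ep-\uu)\|^2
+\nu^\ep\|\nabla\ZZ\|^2\big).
\]
Hence $F\ge0$, and since $[0,T]$ is compact, $F\equiv0$ implies (2) and (3).
Assertion (4) follows from (2), because $Q\vv^\ep\to0$ weakly-$*$ by
\eqref{osc}. \emph{It remains to prove that $F\equiv0$.}

We record two consequences of \eqref{dec}. For fixed $t$, the fields
$A^\ep(t)$ lie in a compact subset of $L^2$ and are orthogonal to $(S-U)(t)$,
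while $R^\ep(t)\to0$ weakly in $L^2$. Expanding $\|Y^\ep-U\|^2$ therefore gives
\begin{equation}\label{def}
\|\vv_*-\uu\|^2+\|\HH_*-\HH\|^2+\limsup_{\ep\to0}\|R^\ep\|^2\le2F
\quad\text{on }[0,T].
\end{equation}

The second consequence is an averaging rule. Let $q$ be a quadratic form on
$\mathbb R^{1+2d}$ whose coefficients are bounded complex functions of $(x,t)$.
Let $W\in L^\infty_TL^2$ and $\omega\in\mathbb R$. Then
\begin{equation}\label{avg}
e^{i\omega t/\ep}\int\big(q(W+A^\ep+R^\ep)-q(R^\ep)\big)\,dx
\end{equation}
converges weakly-$*$ in $L^\infty(0,T)$ to the sum of the \emph{resonant} terms
of $e^{i\omega t/\ep}\int q(W+A^\ep)\,dx$. These are the terms in which the
fast phases cancel when the series for $A^\ep$ is inserted. To see this, note
first that the terms linear in $R^\ep$ tend to $0$ boundedly for each $t$, by
the compactness just mentioned. Next, truncating $A^\ep$ to $|k|\le N$ causes
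an error that tends to $0$ in $L^1(0,T)$ as $N\to\infty$, uniformly in $\ep$.
For the truncated series the rule is the Riemann--Lebesgue lemma.

\medskip
\emph{Step 2: The limit of the modulated energy inequality.}

Apply the averaging rule to $\mathcal B$, with $W=S-U$ and $\omega=0$. No term
linear in $A^\ep$ is resonant, and $A^\ep$ has no magnetic component. So the
resonant terms are $\mathcal B(S-U)$ and, for each sphere $|k|=\kappa$,
\[
b(\nabla f,\uu,\nabla\bar f)+b(\nabla\bar f,\uu,\nabla f),\qquad
f=\frac1{i\kappa}\sum_{|k|=\kappa}c_ke^{ik\cdot x}.
\]
This expression is the sum of $2b(\nabla\phi,\uu,\nabla\phi)$ over
$\phi=\re f$ and $\phi=\im f$. It vanishes, because $\dv\uu=0$ and
$-\Delta\phi=\kappa^2\phi$ implies
\[
\dv(\nabla\phi\otimes\nabla\phi)
=\tfrac12\nabla\big(|\nabla\phi|^2-\kappa^2\phi^2\big).
\]
The form $\mathcal B$ does not involve the first component of its argument.
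Hence \eqref{def} and Fatou's lemma yield
\[
\limsup_{\ep\to0}\Big|\int_0^t\mathcal B(Y^\ep-U)\Big|\le C\int_0^tF .
\]

For the dissipation, keep finitely many terms of
$\|\dv\uu^\ep\|^2=\sum|k|^2|n_k\cdot[\uu^\ep]_k|^2$, and use \eqref{osc} and
the Riemann--Lebesgue lemma. This gives
\[
\liminf_{\ep\to0}\int_0^t\|\dv\uu^\ep\|^2\ge2\int_0^tG,\qquad
G:=\sum_k|k|^2|c_k|^2 .
\]
Both bounds persist when the upper limit of integration on the left is
$t'\to t$, since the first integrand is bounded and the second is nonnegative.
From \eqref{mod} and \eqref{data} we conclude that, for all $t\in[0,T]$,
\begin{equation}\label{I}
F(t)+2\sum_k|c_k(t)|^2+2\theta\int_0^tG\le2\sum_k|c_k(0)|^2+C\int_0^tF .
\end{equation}
In particular $G\in L^1(0,T)$.

\medskip
\emph{Step 3: The limit of the equation for one mode.}

We pass to the limit in \eqref{ode}. The viscous term is handled by
\eqref{osc}. For the flux we use the averaging rule with $W=S$, $\omega=|k|$
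and $q=e^{-ik\cdot x}\,n_k\cdot\mathcal T(\cdot)\,n_k$. There are three kinds
of products.
\begin{itemize}
\item A product of two components of $S$ is never resonant. This disposes of
all the magnetic terms.
\item A product of $S$ with $c_l$ is resonant exactly when $|l|=|k|$, and a
product of $S$ with $\bar c_l$ never is.
\item A product of the waves $j$ and $l$ contributes only if $\pm j\pm l=k$ and
$\pm|j|\pm|l|=|k|$, with the same signs. This is the equality case of the
triangle inequality, so $n_j=n_l=n_k$.
\end{itemize}
Write $k\sim l$ when $n_k=n_l$. We obtain
\begin{equation}\label{II}
\frac{dc_k}{dt}+\frac\theta2|k|^2c_k
=-i\sum_{|l|=|k|}M_{kl}c_l-iN_k+f_k,
\end{equation}
where
\begin{align*}
M_{kl}&=\big(k\cdot[\vv_*]_{k-l}\big)(n_k\cdot n_l)
+\frac{\gamma-1}2\,\varphi_*|k|\,\delta_{kl},\\
N_k&=\frac{\gamma+1}4\,|k|\Big(\sum_{j\sim l,\ j+l=k}c_jc_l
+2\sum_{l\sim k}c_{k+l}\bar c_l\Big),
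\end{align*}
and $f_k$ is the weak limit of the term containing $\mathcal T(R^\ep)$. That
term is bounded by $C|k|\|R^\ep\|^2$, so \eqref{def} gives
\begin{equation}\label{f}
|f_k|\le C|k|F\quad\text{a.e. on }(0,T).
\end{equation}
The right side of \eqref{II} is bounded, so each $c_k$ is Lipschitz. Moreover
$M_{kl}=\overline{M_{lk}}$, since $\vv_*$ is real and
$(k-l)\cdot[\vv_*]_{k-l}=0$.

\medskip
\emph{Step 4: Vanishing of the defect.}

Fix $L>0$ and set
\begin{gather*}
g_k=\min\{|k|^{2r},L\},\qquad\chi_k=L-g_k,\\
y=LF+2\sum_kg_k|c_k|^2,\qquad D=\sum_kg_k|k|^2|c_k|^2 .
\end{gather*}
Only finitely many $\chi_k$ are nonzero, $y$ is bounded, and $D\le LG$ is
integrable. Multiply \eqref{II} by $4\chi_k\bar c_k$, sum over $k$ and take the
real part. The matrix $M$ drops out, because it is Hermitian and $\chi_k$
depends only on $|k|$. Thus
\begin{equation}\label{low}
2\frac d{dt}\sum_k\chi_k|c_k|^2+2\theta\sum_k\chi_k|k|^2|c_k|^2=J_1+J_2,
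\end{equation}
where $J_1=4\re\sum\chi_kf_k\bar c_k$ and $J_2=4\im\sum\chi_kN_k\bar c_k$.

On the support of $\chi$ we have $g_k=|k|^{2r}$. By \eqref{f} and $2r>d$,
\begin{equation}\label{J1}
|J_1|\le CLF\sum_{\chi_k\ne0}|k||c_k|
\le CLF\Big(\sum_k|k|^{-2r}\Big)^{1/2}D^{1/2}\le CLF\,D^{1/2}.
\end{equation}

Symmetrizing the sum that defines $J_2$, we find
\[
J_2=(\gamma+1)\sum_{k\sim l}\big(\chi_{k+l}|k+l|-\chi_k|k|-\chi_l|l|\big)
\im(c_kc_l\bar c_{k+l}).
\]
Since $|k+l|=|k|+|l|$, the constant $L$ cancels in the bracket, which becomes
$g_k|k|+g_l|l|-g_{k+l}|k+l|$. Its modulus is at most $g_{k+l}|k+l|$, because
$g_k$ is nondecreasing in $|k|$. By symmetry we may assume $|l|\le|k|$, and
then $g_{k+l}\le4^rg_k$. Therefore
\[
|J_2|\le C\sum_{k\sim l}|c_l|\cdot g_k^{1/2}|c_k|\cdot
g_{k+l}^{1/2}|k+l||c_{k+l}| .
\]
Each equivalence class of $\sim$ is a ray $\Gamma=\{k_0,2k_0,3k_0,\dots\}$, and
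$|k_0|$ is bounded below independently of $\Gamma$. Hence
\[
\sum_{l\in\Gamma}|c_l|\le\Big(\sum_{l\in\Gamma}|l|^{-2}\Big)^{1/2}G^{1/2}
\le CG^{1/2}.
\]
The Cauchy--Schwarz inequality, first in $k\in\Gamma$ and then over the rays,
gives
\begin{equation}\label{J2}
|J_2|\le CG^{1/2}\sum_\Gamma\Big(\sum_{k\in\Gamma}g_k|c_k|^2\Big)^{1/2}
\Big(\sum_{k\in\Gamma}g_k|k|^2|c_k|^2\Big)^{1/2}\le C(GyD)^{1/2}.
\end{equation}

Now multiply \eqref{I} by $L$ and subtract the integral of \eqref{low} over
$(0,t)$. By \eqref{J1} and \eqref{J2},
\[
y(t)+2\theta\int_0^tD\le2\sum_kg_k|c_k(0)|^2
+C\int_0^t\big(LF+LF\,D^{1/2}+(GyD)^{1/2}\big).
\]
The first term on the right is bounded independently of $L$, by \eqref{data}.
Absorbing $D$ by Young's inequality and using $LF\le y$, we get
\[
y(t)\le C+CL^2\int_0^tF^2+C\int_0^t(1+G)\,y .
\]
As $G\in L^1(0,T)$, Gronwall's inequality provides a constant $K$, independent
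of $L$ and $t$, such that
\[
LF(t)\le y(t)\le K\Big(1+L^2\int_0^tF^2\Big).
\]
This is \eqref{key}. For each $t$ we take the infimum over $L>0$ in \eqref{key}
and obtain
\[
F(t)^2\le4K^2\int_0^tF^2 .
\]
Hence $F\equiv0$ by Gronwall's inequality, and Theorem \ref{B} is proved. \qed

\begin{rem}\label{ex}
We justify the last assertion of Remark \ref{wp}. Take $\lambda^\ep=0$,
$\uu_0^\ep=\HH_0^\ep=0$ and $\rho_0^\ep=1+\ep\cos(k\cdot x)$ for a fixed
$k\ne0$. Then $\|\Pi_0^\ep\|$ is bounded, $\uu=\HH=0$, and
$c^\ep_{\pm k}(0)=1/4$. At $t_\ep=\pi\ep/(2|k|)$, \eqref{ode} and \eqref{b2}
give $c^\ep_{\pm k}(t_\ep)\to1/4$. Therefore
\[
n_k\cdot[\mm^\ep(t_\ep)]_k
=-i\,c_k^\ep(t_\ep)-i\,\overline{c_{-k}^\ep(t_\ep)}\to-\frac i2 ,
\]
and by \eqref{b1}, $\sup_t\|\sqrt{\rho^\ep}\uu^\ep-\uu\|$ does not tend to
zero.
\end{rem}

\begin{thebibliography}{99}

\bibitem{B} Y. Brenier, Convergence of the Vlasov--Poisson system to the
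incompressible Euler equations, \emph{Comm. Partial Differential Equations}
25 (2000), 737--754.

\bibitem{BDS} Y. Brenier, C. De Lellis and L. Sz\'ekelyhidi Jr., Weak-strong
uniqueness for measure-valued solutions, \emph{Comm. Math. Phys.} 305 (2011),
351--361.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao,
Almost conservation laws and global rough solutions to a nonlinear
Schr\"odinger equation, \emph{Math. Res. Lett.} 9 (2002), 659--682.

\bibitem{D} R. Danchin, Zero Mach number limit for compressible flows with
periodic boundary conditions, \emph{Amer. J. Math.} 124 (2002), 1153--1219.

\bibitem{DL} G. Duvaut and J.-L. Lions, In\'equations en thermo\'elasticit\'e
et magn\'etohydrodynamique, \emph{Arch. Rational Mech. Anal.} 46 (1972),
241--279.

\bibitem{G} E. Grenier, Oscillatory perturbations of the Navier--Stokes
equations, \emph{J. Math. Pures Appl.} 76 (1997), 477--498.

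\bibitem{HW1} X. Hu and D. Wang, Global existence and large-time behavior of
solutions to the three-dimensional equations of compressible
magnetohydrodynamic flows, \emph{Arch. Ration. Mech. Anal.} 197 (2010),
203--238.

\bibitem{HW2} X. Hu and D. Wang, Low Mach number limit of viscous compressible
magnetohydrodynamic flows, \emph{SIAM J. Math. Anal.} 41 (2009), 1272--1294.

\bibitem{JJL} S. Jiang, Q. Ju and F. Li, Incompressible limit of the
compressible magnetohydrodynamic equations with periodic boundary conditions,
\emph{Comm. Math. Phys.} 297 (2010), 371--400. Statement numbers refer to
arXiv:1010.5296.

\bibitem{JJL0} S. Jiang, Q. Ju and F. Li, Incompressible limit of the
compressible magnetohydrodynamic equations with vanishing viscosity
coefficients, \emph{SIAM J. Math. Anal.} 42 (2010), 2539--2553.

\bibitem{LL} S. Li and Y. Li, Low Mach number limit for a compressible
two-fluid model with algebraic closure and ill-prepared initial data in
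critical Besov spaces, arXiv:2609.07366.

\bibitem{LM} P.-L. Lions and N. Masmoudi, Incompressible limit for a viscous
compressible fluid, \emph{J. Math. Pures Appl.} 77 (1998), 585--627.

\bibitem{M} N. Masmoudi, Incompressible, inviscid limit of the compressible
Navier--Stokes system, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}
18 (2001), 199--224.

\bibitem{S} S. Schochet, Fast singular limits of hyperbolic PDEs,
\emph{J. Differential Equations} 114 (1994), 476--512.

\bibitem{ST} M. Sermange and R. Temam, Some mathematical questions related to
the MHD equations, \emph{Comm. Pure Appl. Math.} 36 (1983), 635--664.

\end{thebibliography}

\end{document}
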